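\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\AP}{3\text{-}\mathrm{AP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{A short proof of the Csajb\'ok--Nagy bounds on small complete $3$-term arithmetic progression free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete $3$-AP free set in an abelian group is a set without three-term arithmetic progressions to which no further element can be added. Csajb\'ok and Nagy bounded the minimum size of such a set in $\F_p^n$, and determined it up to a factor $\sqrt{3/2}$ when $n\equiv 2 \pmod 4$ and $-2$ is a non-square modulo $p$. We give a short, self-contained proof of their theorem. In suitable coordinates one relation describes all progressions of the plane, and substituting into it shows both that a parabola is progression free and that it is complete.
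\end{abstract}

\section{Introduction}

Progression free subsets of finite vector spaces are best known through the question of how large they can be, for which Ellenberg and Gijswijt \cite{EG} obtained an exponential saving by the method of Croot, Lev and Pach \cite{CLP}. One may also ask how small such a set can be if it admits no extension. Over $\F_3$ this is the problem of small complete caps. For general odd characteristic it was taken up by Csajb\'ok and Nagy \cite{CN}, whose main theorem is the subject of this note.

Throughout, $G$ is a finite abelian group of odd order. A \emph{$3$-AP} consists of three distinct elements $u,v,w\in G$ with $u+w=2v$.

\begin{definition}
A set $A\subseteq G$ containing no $3$-AP is \textbf{$3$-AP free}. It is \textbf{complete $3$-AP free} if, in addition, every element outside $A$ forms a $3$-AP with two elements of $A$. We write $a(\AP,G)$ for the least size of such a set.
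\end{definition}

\begin{definition}
A $3$-AP free set $A\subseteq G$ is \textbf{complete $(2,-1)$-avoiding} if every element outside $A$ equals $2a-b$ for some distinct $a,b\in A$. We write $a((2,-1),G)$ for the least size of such a set, with the value $\infty$ if there is none.
\end{definition}

In particular, complete $(2,-1)$-avoiding sets are complete $3$-AP free. We prove the following.

\begin{theorem}[Csajb\'ok and Nagy {\cite[Theorem 1.11]{CN}}]\label{main}
Let $p$ be an odd prime and let $k,n\ge1$ be integers.
\begin{enumerate}[\rm(1)]
\item If $-2$ is a non-square in $\F_p$, then
\[\sqrt{2/3}\cdot p^{2k-1}<a(\AP,\F_p^{4k-2})\le p^{2k-1}.\]
\item For every odd prime $p$,
\[\sqrt{2/3}\cdot p^{n/2}<a(\AP,\F_p^{n})\le a((2,-1),\F_p)^n.\]
\end{enumerate}
\end{theorem}

The double counting behind the lower bounds is taken from \cite{CN}, as are the two sets behind the upper bounds, a parabola and a direct power. The original proof is already elementary. What we simplify is the verification that these two sets work.

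In \cite[Theorem 3.2]{CN}, the parabola is shown to be complete by eliminating an unknown from each of two systems of equations and comparing the discriminants. That it is $3$-AP free comes separately, from the Sidon property going back to Erd\H{o}s and Tur\'an \cite{ET}. We measure the second coordinate from the parabola instead. Both properties then follow by substitution into the single relation \eqref{key}, with no system to solve. For direct products, \cite[Proposition 2.3]{CN} distinguishes cases according to which coordinates coincide or belong to the set. Admitting constant progressions removes all of these cases.

The closest earlier argument is the quadratic graph criterion in a later paper of Csajb\'ok and Nagy \cite[Lemma 4.3]{CN2}. It uses the same parallelogram law and the same two families of progressions as we do. However, it treats avoidance, endpoints and midpoints by three calculations, and it requires a surjective quadratic map, which excludes $x\mapsto x^2$. Relation \eqref{key} merges the three calculations and covers both situations. Excluding progressions by the parallelogram law is a classical idea, familiar from Behrend's construction \cite{Behrend}. Parabolas and quadratic characters are also established tools for small complete caps, see \cite{Giulietti,GV}.

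Section 2 contains the lower bounds and part (2) of Theorem \ref{main}, and Section 3 finishes part (1). Section 4, which is not needed for the theorem, applies the same relation in other dimensions. The accompanying results of \cite{CN} on cyclic groups and on saturating sets are not treated here.

\section{Double counting and direct powers}

\begin{prop}\label{count}
If $A\subseteq G$ is complete $3$-AP free, then $|A|>\sqrt{2|G|/3}$.
\end{prop}

\begin{proof}
Two distinct elements $a,b$ extend to a $3$-AP only by $2a-b$, $2b-a$ or $(a+b)/2$. As $A$ is complete and hence non-empty,
\[|G|\le |A|+3\binom{|A|}{2}<\frac32|A|^2.\qedhere\]
\end{proof}

\begin{prop}\label{power}
If $A\subseteq G$ is complete $(2,-1)$-avoiding, then so is $A^n\subseteq G^n$.
\end{prop}

\begin{proof}
In a group of odd order, the terms of a solution of $u+w=2v$ are either distinct or all equal. Also, $2a-a=a$. So being complete $(2,-1)$-avoiding means exactly that
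\begin{enumerate}[\rm(i)]
\item $u+w=2v$ with $u,v,w\in A$ implies $u=v=w$, and
\item every element of the group is $2a-b$ with $a,b\in A$, possibly equal.
\end{enumerate}
Both conditions pass to $A^n$ coordinate by coordinate.
\end{proof}

Proposition \ref{count} gives both lower bounds in Theorem \ref{main}. Proposition \ref{power} with $G=\F_p$ gives the upper bound in part (2), where there is nothing to prove if $a((2,-1),\F_p)=\infty$.

\section{The construction in $\F_q\times\F_q$}

\begin{constr}
For an odd prime power $q$, write the points of $\F_q\times\F_q$ uniquely as
\[[x,h]:=(x,\;x^2+h),\]
and call $h$ the \textbf{height} of the point. The $q$ points of height $0$ form the parabola $\cP$.
\end{constr}

\begin{theorem}\label{parabola}
If $-2$ is a non-square in $\F_q$, then $\cP$ is complete $3$-AP free.
\end{theorem}

\begin{proof}
The first coordinates of a progression have the form $x-t,\,x,\,x+t$. Since $(x-t)^2+(x+t)^2=2x^2+2t^2$, we have
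\begin{equation}\label{key}
[x-t,h_1]+[x+t,h_3]=2[x,h_2]\quad\Longleftrightarrow\quad 2h_2-h_1-h_3=2t^2 .
\end{equation}
The heights $(h_1,h_2,h_3)=(0,0,0)$ force $t=0$, so $\cP$ is $3$-AP free.

The heights $(0,t^2,0)$ and $(-2t^2,0,0)$ satisfy \eqref{key} for every $x$. Thus every point of height $t^2$ or $-2t^2$, with $t\ne0$, forms a $3$-AP with two points of $\cP$. As $-2$ is a non-square, these are all the non-zero heights, so $\cP$ is complete.
\end{proof}

Now let $-2$ be a non-square in $\F_p$ and put $q=p^{2k-1}$. A field of odd degree over $\F_p$ has no quadratic subfield, so $-2$ is a non-square in $\F_q$ too. Since $\F_q\times\F_q\cong\F_p^{4k-2}$ as groups, Theorem \ref{parabola} gives the upper bound in part (1). This completes the proof of Theorem \ref{main}.

\section{Concluding remarks and open problems}

Little about the squaring map was used above. Let $p$ be an odd prime, let $V,W$ be finite vector spaces over $\F_p$, and let $Q\colon V\to W$ satisfy
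\[Q(x-t)+Q(x+t)=2Q(x)+2Q(t)\quad (x,t\in V),\qquad Q^{-1}(0)=\{0\}.\]
With $[x,h]:=(x,Q(x)+h)$, relation \eqref{key} holds with $Q(t)$ in place of $t^2$. Hence the graph of $Q$ is $3$-AP free. A point of height $h\neq0$ is the midpoint of two points of the graph exactly when $h\in Q(V)$. It is an endpoint of a $3$-AP with two such points exactly when $h\in-2Q(V)$. Therefore
\begin{equation}\label{crit}
\text{the graph of $Q$ is complete}\quad\Longleftrightarrow\quad W=Q(V)\cup\bigl(-2Q(V)\bigr).
\end{equation}
For $Q(x)=x^2$, this shows that the hypothesis of Theorem \ref{parabola} is also necessary. For surjective $Q$, the argument recovers \cite[Lemma 4.3]{CN2}. It also removes the congruence condition on the dimension in Theorem \ref{main}(1), at the cost of a factor depending only on $p$. The same bound can be obtained by combining Theorem \ref{parabola} with \cite[Lemmas 4.2 and 4.3]{CN2}.

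\begin{cor}\label{alldim}
If $-2$ is a non-square in $\F_p$ and $n\ge8$, then $a(\AP,\F_p^n)\le p^{(n+3)/2}$.
\end{cor}

\begin{proof}
Choose $j\in\{0,1,2,3\}$ with $j\equiv2-n\pmod4$. Then $n=2m+3j$ for an odd $m\ge1$. Put $q=p^m$ and define $Q\colon\F_q\times\F_p^{2j}\to\F_q\times\F_p^{j}$ by
\[Q(x,u_1,v_1,\dots,u_j,v_j)=(x^2,\;u_1^2+2v_1^2,\;\dots,\;u_j^2+2v_j^2).\]
The form $u^2+2v^2$ vanishes only at the origin. It takes every value $c\in\F_p$, because $u^2$ and $c-2v^2$ each take $(p+1)/2$ values. Hence $Q^{-1}(0)=\{0\}$ and $Q(V)=\{x^2:x\in\F_q\}\times\F_p^j$. As $-2$ is a non-square in $\F_q$, the graph of $Q$ is complete by \eqref{crit}. Its size is $p^{m+2j}=p^{(n+j)/2}$.
\end{proof}

Corollary \ref{alldim} applies to the primes $p\equiv5,7\pmod8$. For $p=3$, Grace and Voloch \cite{GV} proved the bound $O(3^{n/2})$. For every odd prime $p$ and every $\varepsilon>0$, the bound $O_{p,\varepsilon}(n^{1+\varepsilon}p^{n/2})$ is proved in \cite{CN2}. To our knowledge, the following case of the question raised in \cite{CN,CN2} is still open.

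\begin{problem}
Let $p>3$ be a prime with $p\equiv1$ or $3\pmod8$. Does $a(\AP,\F_p^n)=O_p(p^{n/2})$ hold?
\end{problem}

\end{document}
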